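\documentclass[12pt]{article}
\usepackage[many]{tcolorbox}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\tcbset{enhanced,breakable,arc=0mm,colframe=white,colback=black!10!white}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\uu}{\mathbf{u}}\newcommand{\UU}{\mathbf{U}}
\newcommand{\vv}{\mathbf{v}}\newcommand{\ww}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}
\newcommand{\CC}{\mathbf{C}}\newcommand{\HH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}\newcommand{\bP}{\mathbf{P}}
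\newcommand{\bS}{\mathbf{S}}\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Sg}{\boldsymbol{\Sigma}}\newcommand{\I}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}\newcommand{\p}{\partial}\newcommand{\na}{\nabla}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Div}{div}

\title{Macroscopic closure and weak-strong uniqueness for the
three-dimensional Hookean dumbbell model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the Navier--Stokes--Fokker--Planck system for Hookean dumbbells with
centre-of-mass diffusion. Using truncated moments, we show that the conformation
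tensor of every generalised dissipative solution solves the diffusive Oldroyd-B
equation in a renormalized sense. We then combine the trace energy with a Frobenius
distance between factors of the conformation tensors and prove weak-strong
uniqueness in the whole class of these solutions. This answers a question of
D\k{e}biec and S\"uli. A uniqueness criterion of Serrin type and an error estimate
for vanishing diffusion follow.
\end{abstract}

\tableofcontents

\section{Introduction}

A small amount of dissolved polymer is enough to make a Newtonian liquid
viscoelastic. Kinetic theory describes each molecule by its end-to-end vector
$q\in\R^d$, and the molecules near a point $x$ by a probability density
$\psi(t,x,q)$. The linear, or Hookean, spring law has a special place in this theory.
For this law the second moment of $\psi$ formally obeys a closed equation, the
Oldroyd-B equation.

Our aim is to prove that the known global solutions of the Hookean model agree with a
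strong solution for as long as one exists, and to justify the closure in three
dimensions. The model is
\begin{tcolorbox}
\begin{equation}\label{eq:model}
\begin{aligned}
\p_t\uu+(\uu\cdot\na)\uu-\nu\Delta\uu+\na p&=\Div\CC,\qquad \Div\uu=0,\\
\p_t\psi+\uu\cdot\na\psi+\Div_q\big((\na\uu)q\,\psi\big)
&=\mu\Delta\psi+\Div_q(\na_q\psi+q\psi),\\
\CC&=\int_{\R^d}q\otimes q\,\psi\dd q .
\end{aligned}
\end{equation}
\end{tcolorbox}
\noindent
Here $\nu,\mu>0$, $(\na\uu)_{ij}=\p_ju_i$, and derivatives without a subscript act
on $x\in\Omega$, where $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz
domain. We prescribe $(\uu,\psi)|_{t=0}=(\uu_0,\psi_0)$, and $\uu=\mathbf 0$,
$\p_n\psi=0$ on $\p\Omega$. Set
\[
\bS(\bL,\bA):=\bL\bA+\bA\bL^\top-2(\bA-\I).
\]
Formally, the velocity and the conformation tensor $\CC$ solve the Oldroyd-B system
\begin{equation}\label{eq:OB}
\begin{aligned}
\p_t\UU+(\UU\cdot\na)\UU-\nu\Delta\UU+\na p&=\Div\HH,\qquad\Div\UU=0,\\
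\p_t\HH+(\UU\cdot\na)\HH-\kappa\Delta\HH&=\bS(\na\UU,\HH)
\end{aligned}
\end{equation}
with $\kappa=\mu$ and the boundary conditions $\UU=\mathbf 0$,
$\kappa\p_n\HH=\mathbf 0$.

For finitely extensible springs, global weak solutions were constructed by Barrett
and S\"uli \cite{BS11} when $\mu>0$ and by Masmoudi \cite{Ma13} when $\mu=0$. The
Hookean case is harder, because the energy bounds the stress only in $L^1$. In two
dimensions the diffusive Oldroyd-B system is globally solvable, see Barrett and
Boyaval \cite{BB11} and Constantin and Kliegl \cite{CK12}. Barrett and S\"uli
\cite{BS18} used this to obtain weak solutions of \eqref{eq:model} and the closure
for $d=2$; see also La \cite{La20}. For $d=3$ they found solutions with a defect
measure in the stress.

D\k{e}biec and S\"uli \cite{DS} added an energy inequality that controls this defect
and proved global existence of the resulting \emph{generalised dissipative
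solutions}. They showed that a solution whose own velocity is regular has no defect.
They posed as an open problem whether these solutions, or at least a subclass, have
the weak-strong uniqueness property, and noted that a relative energy inequality
seems hard to obtain even formally. They also recorded that the closure had been
proved for weak solutions only when $d=2$.

The weak-strong uniqueness results known to us concern models with better control of
the stress. Examples are the corotational Hookean model \cite{DScor}, the planar
compressible Oldroyd-B model \cite{LZ18} and a power-law variant \cite{LP25}.

The idea of our proof comes from the work of Brunk, Lu and
Luk\'a\v{c}ov\'a-Medvi\v{d}ov\'a \cite{BLL} on the three-dimensional Peterlin model.
They set the free energy aside and start from an energy that contains only
$\tr\CC$. Positivity lets the trace control the whole tensor, and a Frobenius
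distance is added to make the relative energy definite. Their distance is
$|\CC-\HH|^2$, and their uniqueness theorem assumes a Serrin-type bound on the weak
tensor $\CC$. For \eqref{eq:model}, even $\CC\in L^2(\Omega\times(0,T))$ is unknown.
We therefore take the Frobenius distance between \emph{factors}
$\CC=\bF\bF^\top$ and $\HH=\bK\bK^\top$:
\[
|\bF-\bK|^2=\tr\CC+\tr\HH-2\,\bF:\bK .
\]
The two traces are those in the energy inequalities. The mixed term grows only like
$\sqrt{\tr\CC}$, so its evolution can be estimated for every finite-energy solution.

For the best choice of factors this is the squared Bures--Wasserstein distance
\cite{BJL19}. Factors of the conformation tensor are familiar from numerical work
\cite{BTRD11}. The cancellation in Lemma~\ref{lem:bures}(d) is the one used to
compare two deformation gradients \cite{HW15} or two stochastic dumbbells
\cite{JLL02}. Defect measures are treated as in \cite{BDS11,DS}.

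Section~2 collects the tools and Section~3 states the results. The closure is proved
in Section~4. Section~5 treats regular solutions and their energy equality.
Section~6 contains the relative energy estimate and the uniqueness proofs, and
Section~7 applies the estimate to the limit $\mu\to0$.

\section{Preliminaries}

We write $\Omega_t=\Omega\times(0,t)$ and $\|\cdot\|_p$ for the norm of
$L^p(\Omega)$. The spaces $L^2_{\rm div}$ and $V$ are the closures in $L^2$ and $H^1$
of the smooth, compactly supported, solenoidal fields. For matrices,
$\bA:\bB=\tr(\bA\bB^\top)$ and $|\bA|^2=\bA:\bA$. Inequalities between symmetric
matrices refer to quadratic forms. If $\bA,\bB\ge0$, then $|\bA|\le\tr\bA$ and
$\bA:\bB\ge0$. Lebesgue measure is usually omitted from integrals, and
$[f]_0^t=f(t)-f(0)$.

For symmetric $\bA,\bB\ge0$ define the continuous functions
\begin{equation}\label{eq:RG}
R(\bA,\bB):=\tr\big((\bA^{1/2}\bB\bA^{1/2})^{1/2}\big),\qquad
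G(\bA,\bB):=\tr\bA+\tr\bB-2R(\bA,\bB).
\end{equation}
They are smooth on positive definite pairs. For such pairs we also use the positive
definite matrices
\[
\bX:=\bA^{-1/2}(\bA^{1/2}\bB\bA^{1/2})^{1/2}\bA^{-1/2},\qquad \bY:=\bX^{-1},
\]
which satisfy $\bX\bA\bX=\bB$ and $\bY\bB\bY=\bA$. Parts (a)--(c) of the next lemma
are essentially known, cf.\ \cite{BJL19}.

\begin{Lemma}\label{lem:bures}
\begin{itemize}
\item[(a)] For $\bA,\bB\ge0$ we have $G\ge0$, $G(\bA,\bA)=0$, and
\[
R\le\sqrt{\tr\bA\,\tr\bB},\quad \sqrt{\tr\bA}\le\sqrt{\tr\bB}+\sqrt G,\quad
|\bA-\bB|\le\big(\sqrt{\tr\bA}+\sqrt{\tr\bB}\big)\sqrt G .
\]
\end{itemize}
Now let $\bA\ge a\I$ and $\bB\ge b\I$ with $a,b>0$.
\begin{itemize}
\item[(b)] $R=\bX:\bA=\bY:\bB$, $\p_{\bA}R=\frac12\bX$, $\p_{\bB}R=\frac12\bY$, and
\[
|\bX|^2\le a^{-1}\tr\bB,\qquad|\bY|^2\le b^{-1}\tr\bA,\qquad|\bY-\I|^2\le b^{-1}G .
\]
\item[(c)] Let a prime denote the derivative in a symmetric direction
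$(\bA',\bB')$. Then $Q:=-\bX':\bA'-\bY':\bB'\ge0$, and for every symmetric $\bW$
\[
|\bY':\bW|^2\le\tfrac12\,Q\,\tr(\bY\bW\bB^{-1}\bW).
\]
\item[(d)] For all $\bL,\bN\in\R^{d\times d}$,
\[
\tfrac12\bX:\bS(\bL,\bA)+\tfrac12\bY:\bS(\bN,\bB)\ge\Lambda(\bL,\bN,\bA,\bB),
\]
where
$\Lambda:=\bL:\bB+\bN:\bA-2R+2d-|\bL-\bN|\sqrt{G\tr\bB}-|\bN|\,G$.
\end{itemize}
\end{Lemma}

\begin{proof}
By continuity we may assume in (a), too, that $\bA$ and $\bB$ are positive definite.
Put $\bF=\bA^{1/2}$, $\bK=\bX\bF$ and $\bZ=\bF-\bK$. Then
\[
\bK\bK^\top=\bB,\quad R=\bF:\bK=\bX:\bA=\bY:\bB,\quad G=|\bZ|^2,\quad
\bA-\bB=\bZ\bF^\top+\bK\bZ^\top .
\]
This gives (a). The map $\bW\mapsto\bW:\bA+\bW^{-1}:\bB$ is stationary at $\bW=\bX$,
where it equals $2R$. Hence $2R'=\bX:\bA'+\bY:\bB'$. The bounds in (b) follow from
$\bX=\bK\bF^{-1}$, $\bY=\bF\bK^{-1}$ and $\bY-\I=\bZ\bK^{-1}$.

For (c), insert $\bX'=-\bX\bY'\bX$ and
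$\bA'=\bY'\bB\bY+\bY\bB\bY'+\bY\bB'\bY$ to get
\[
Q=2\tr(\bX\bY'\bB\bY')=2|\bX^{1/2}\bY'\bB^{1/2}|^2 .
\]
Then apply the Cauchy--Schwarz inequality to
$\bY':\bW=\tr\big((\bX^{1/2}\bY'\bB^{1/2})(\bB^{-1/2}\bW\bY^{1/2})\big)$.

The left-hand side in (d) equals
$\bL:\bK\bF^\top+\bN:\bF\bK^\top-2R+\tr(\bX+\bY)$, and $\tr(\bX+\bY)\ge2d$. Since
$\bK\bF^\top=\bB+\bK\bZ^\top$ and $\bF\bK^\top=\bA-\bK\bZ^\top-\bZ\bZ^\top$,
\[
\bL:\bK\bF^\top+\bN:\bF\bK^\top
=\bL:\bB+\bN:\bA+(\bL-\bN):\bK\bZ^\top-\bN:\bZ\bZ^\top .
\]
Now use $|\bK|^2=\tr\bB$ and $|\bZ|^2=G$.
\end{proof}

Next we fix the meaning of parabolic equations with zero boundary flux. Let
$z\in L^\infty(\Omega_T)\cap L^2(0,T;H^1)$, $z_0\in L^\infty(\Omega)$,
$r\in L^1(\Omega_T)$ and $g_k\in L^2(\Omega_T)$ be vector valued. We write
$\p_tz=r+\sum_k\p_kg_k$, with initial value $z_0$, if
\begin{equation}\label{eq:weak}
\int_{\Omega_T}\Big(z\,\p_t\varphi+r\varphi-\sum_kg_k\,\p_k\varphi\Big)
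=-\int_\Omega z_0\,\varphi(0)
\quad\text{for all }\varphi\in C_c^\infty(\overline\Omega\times[0,T)).
\end{equation}
Equations for the operator $\cL_{\uu}:=\p_t+\uu\cdot\na-\mu\Delta$ are understood in
this way, with $g_k=\mu\p_kz$.

\begin{Lemma}[Chain rule]\label{lem:chain}
Assume \eqref{eq:weak}. Then $z\in C([0,T];L^2)$ and $z(0)=z_0$. If $\beta$ is $C^2$
near a compact convex set containing the values of $z$, then
\[
\p_t\beta(z)=r_\beta+\sum_k\p_k\big(D\beta(z)\cdot g_k\big),\qquad
r_\beta:=D\beta(z)\cdot r-\sum_k\p_k\big(D\beta(z)\big)\cdot g_k,
\]
with initial value $\beta(z_0)$. In particular,
$[\int_\Omega\beta(z)]_0^t=\int_{\Omega_t}r_\beta$ for all $t\in[0,T]$.
\end{Lemma}

\begin{proof}
Reflect $z$ evenly and $r,g_k$ oddly at $t=0$ and $t=T$, and mollify in time. The
equation for the mollified function $z_\epsilon$ can be tested with any element of
$H^1\cap L^\infty$. Testing the difference of two such equations with
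$z_\epsilon-z_{\epsilon'}$ shows that
$\frac{\rm d}{{\rm d}t}\|z_\epsilon-z_{\epsilon'}\|_2^2\to0$ in $L^1(0,T)$. Thus
$z_\epsilon\to z$ in $C([0,T];L^2)$, and \eqref{eq:weak} gives $z(0)=z_0$. Now test
with $D\beta(z_\epsilon)\varphi$. Along a subsequence this function converges in
$L^2(0,T;H^1)$ and boundedly almost everywhere, so we can pass to the limit.
\end{proof}

The last lemma is needed only to construct strong solutions. If $\Omega$ is of class
$C^3$, let $\mathcal X$ be the space of pairs $(\UU,\Sg)\in W^{5/3,6}(\Omega)$ with
$\UU\in V$, $\Sg$ symmetric and $\p_n\Sg=\mathbf 0$. Note that
$\mathcal X\subset C^1(\overline\Omega)$. Put
\[
\|z\|_{(T)}:=\|z\|_{W^{1,6}(0,T;L^6)}+\|z\|_{L^6(0,T;W^{2,6})}
+\sup_{t<T}\|z(t)\|_{\mathcal X}.
\]

\begin{Lemma}\label{lem:maxreg}
Let $\Omega$ be of class $C^3$, $0<T\le\infty$, $z_0\in\mathcal X$ and
$f=(f_1,f_2)\in L^6(\Omega_T)$ with $f_2$ symmetric. The problem
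\[
\p_t\UU-\nu\Delta\UU+\na p-\Div\Sg=f_1,\qquad
\p_t\Sg-\mu\Delta\Sg+2\Sg-\na\UU-\na\UU^\top=f_2
\]
has a unique solution $z=(\UU,\Sg)$ that is continuous with values in $\mathcal X$,
starts from $z_0$, and satisfies
$\|z\|_{(T)}\le c(\|z_0\|_{\mathcal X}+\|f\|_{L^6(\Omega_T)})$. The constant does not
depend on $T$.
\end{Lemma}

\begin{proof}
The Dirichlet Stokes operator and the Neumann Laplacian have maximal
$L^6$-regularity on bounded time intervals, with trace space $\mathcal X$, and this
property survives lower-order perturbations \cite{GS91,PS16}. The coupled generator
has compact resolvent. Testing its eigenvalue problem with
$(\overline\UU,\overline\Sg/2)$ gives
\[
\operatorname{Re}\lambda\,\big(\|\UU\|_2^2+\tfrac12\|\Sg\|_2^2\big)
=-\nu\|\na\UU\|_2^2-\tfrac\mu2\|\na\Sg\|_2^2-\|\Sg\|_2^2<0 .
\]
So the analytic semigroup is exponentially stable, and in that case maximal
regularity holds on $(0,\infty)$ \cite{Do93}.
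\end{proof}

\section{Main results}

We begin with the class of solutions. Let $M(q)=(2\pi)^{-d/2}e^{-|q|^2/2}$. We call
the data \emph{admissible} if $\uu_0\in L^2_{\rm div}$, $\psi_0\ge0$,
$\int\psi_0\dd q=1$ a.e., and $\psi_0\log(\psi_0/M)\in L^1(\Omega\times\R^d)$. We
write $\CC_0=\int q\otimes q\,\psi_0\dd q$ and
\[
E(\uu,\CC):=\frac12\int_\Omega\big(|\uu|^2+\tr\CC\big).
\]

\begin{tcolorbox}
\begin{Definition}[cf.\ \cite{DS}]\label{def:gds}
A \emph{generalised dissipative solution} with admissible data is a quadruple
$(\uu,\psi,m_{NS},m_{OB})$ with the following properties.
\begin{itemize}
\item $\uu\in C_w([0,T];L^2)\cap L^2(0,T;V)$, $\uu(0)=\uu_0$, $\psi\ge0$ and
$\int\psi\dd q=1$ a.e. Moreover, $\psi\log(\psi/M)\in L^\infty(0,T;L^1)$ and
$\sqrt M\,\na_{x,q}\sqrt{\psi/M}\in L^2(\Omega_T\times\R^d)$.
\item $m_{NS}(t)$ is a positive semi-definite matrix-valued measure on
$\overline\Omega$ and $m_{OB}(t)$ is a non-negative measure on $\overline\Omega$.
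Both are weakly measurable and essentially bounded in $t$. With
$\fm(t):=m_{OB}(t)(\overline\Omega)$, there is $0\le\zeta\in L^1(0,T)$ such that for
a.e.\ $t$
\begin{equation}\label{eq:compat}
|\langle m_{NS}(t),\na\vv\rangle|\le\zeta(t)\|\vv\|_{C^1}\fm(t)
\quad\text{for all }\vv\in C^1(\overline\Omega)^d.
\end{equation}
\item For all $t\in[0,T]$ and $\vv\in C^1([0,T];V\cap C^1(\overline\Omega))$,
\begin{equation}\label{eq:mom}
\Big[\int_\Omega\uu\cdot\vv\Big]_0^t
=\int_{\Omega_t}\big(\uu\cdot\p_t\vv+(\uu\otimes\uu-\nu\na\uu-\CC):\na\vv\big)
-\int_0^t\langle m_{NS},\na\vv\rangle .
\end{equation}
\item For all $\phi\in C_c^\infty([0,T)\times\overline\Omega\times\R^d)$,
\begin{multline}\label{eq:FP}
\int_{\Omega_T}\!\int_{\R^d}\Big(\psi\big(\p_t\phi+\uu\cdot\na\phi
+((\na\uu)q-q)\cdot\na_q\phi+\Delta_q\phi\big)-\mu\na\psi\cdot\na\phi\Big)\\
=-\int_\Omega\int_{\R^d}\psi_0\,\phi(0).
\end{multline}
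\item For a.e.\ $t\in(0,T)$,
\begin{equation}\label{eq:energy}
E(\uu,\CC)(t)+\fm(t)+\int_{\Omega_t}\big(\nu|\na\uu|^2+\tr\CC-d\big)
+\int_0^t\fm\le E(\uu_0,\CC_0).
\end{equation}
\end{itemize}
\end{Definition}
\end{tcolorbox}

The existence theorem of \cite{DS} states that such a solution exists for all
admissible data and all $T>0$. The definition in \cite{DS} uses larger classes of
test functions and also asks for some time regularity of $\psi$. Our results
therefore cover every solution in the sense of \cite{DS}.

The product $(\na\uu)\CC$ is not known to be integrable. Our first result shows that
the closure nevertheless holds, with no error term, after a sublinear change of the
unknown.

\begin{tcolorbox}
\begin{Theorem}[Macroscopic closure]\label{thm:closure}
Every generalised dissipative solution satisfies
\[
\CC\in L^{4/3}(\Omega_T)\cap L^2(0,T;L^{6/5})\cap L^1(0,T;W^{1,1}),\qquad
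(1+\tr\CC)^{-2/3}\na\CC\in L^2(\Omega_T).
\]
Let $\beta$ be a $C^2$ function of a symmetric matrix such that
$|D^j\beta(\bA)|\le c(1+|\bA|)^{2/3-j}$ for $j=0,1,2$ and $\bA\ge0$. Then for all
$\varphi\in C_c^\infty(\overline\Omega\times[0,T))$
\begin{multline}\label{eq:renorm}
\int_{\Omega_T}\Big(\beta(\CC)(\p_t\varphi+\uu\cdot\na\varphi)
-\mu\na\beta(\CC)\cdot\na\varphi\Big)+\int_\Omega\beta(\CC_0)\varphi(0)\\
=\int_{\Omega_T}\Big(\mu\sum_kD^2\beta(\CC)[\p_k\CC,\p_k\CC]
-D\beta(\CC):\bS(\na\uu,\CC)\Big)\varphi .
\end{multline}
If $|\na\uu|\tr\CC\in L^1(\Omega_T)$, then \eqref{eq:renorm} also holds for linear
$\beta$. In other words, $\CC$ then solves the diffusive Oldroyd-B equation in the
usual weak sense.
\end{Theorem}
\end{tcolorbox}

We compare generalised solutions with the following macroscopic solutions.

\begin{Definition}\label{def:reg}
A \emph{regular solution} of \eqref{eq:OB}, with $\kappa\ge0$, is a pair
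\[
\UU\in C_w([0,T];L^2)\cap L^2(0,T;V)\cap L^1(0,T;C^1(\overline\Omega)),\qquad
0\le\HH\in L^\infty(\Omega_T)\cap L^2(0,T;H^1)
\]
such that the tensor equation holds in the sense of \eqref{eq:weak} and
\begin{equation}\label{eq:momU}
\Big[\int_\Omega\UU\cdot\vv\Big]_0^t=\int_{\Omega_t}\big(\UU\cdot\p_t\vv
-(\UU\cdot\na)\UU\cdot\vv-(\nu\na\UU+\HH):\na\vv\big)
\end{equation}
for all $t$ and all $\vv\in C^1([0,T];V)$. Its initial value is denoted by
$(\UU_0,\HH_0)$.
\end{Definition}

The next statement is a version of the conditional regularity result of \cite{DS},
in the form needed here.

\begin{tcolorbox}
\begin{Proposition}[Conditional energy equality]\label{prop:cond}
Every regular solution satisfies
\begin{equation}\label{eq:eneq}
E(\UU,\HH)(t)+\int_{\Omega_t}\big(\nu|\na\UU|^2+\tr\HH-d\big)=E(\UU_0,\HH_0).
\end{equation}
Let $(\UU,\Psi,\tilde m_{NS},\tilde m_{OB})$ be a generalised dissipative solution
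with conformation tensor $\HH$ and with function $\tilde\zeta$ in \eqref{eq:compat}.
If $\HH_0\in L^\infty(\Omega)$ and $(1+\tilde\zeta)\|\UU\|_{C^1}\in L^1(0,T)$, then
both defects vanish and $(\UU,\HH)$ is a regular solution with $\kappa=\mu$.
\end{Proposition}
\end{tcolorbox}

With $G$ from \eqref{eq:RG}, we define the relative energy by
\begin{equation}\label{eq:relen}
\cE:=\frac12\int_\Omega|\uu-\UU|^2+\frac12\int_\Omega G(\CC,\HH)+\fm .
\end{equation}
The value $\cE(0)$ is formed from the initial data, with $\fm(0):=0$. By
Lemma~\ref{lem:bures}(a), $\cE=0$ holds exactly when $\uu=\UU$, $\CC=\HH$ and
$\fm=0$. Moreover, $\fm=0$ forces $m_{NS}=0$, because \eqref{eq:compat} with
$\vv(x)=x$ shows that this positive semi-definite measure has zero trace.

\begin{tcolorbox}
\begin{Proposition}[Relative energy inequality]\label{prop:rel}
Let $(\uu,\psi,m_{NS},m_{OB})$ be a generalised dissipative solution. Let
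$(\UU,\HH)$ be a regular solution with $\kappa=\mu$ such that
$g:=1+(1+\zeta)\|\UU\|_{C^1}\in L^1(0,T)$. Then for a.e.\ $t\in(0,T)$
\begin{equation}\label{eq:rel}
\cE(t)+\frac\nu2\int_{\Omega_t}|\na(\uu-\UU)|^2\le\cE(0)+c\int_0^tg\,\cE .
\end{equation}
The constant depends only on $\Omega,T,\nu,\mu$ and on upper bounds for
$E(\uu_0,\CC_0)$ and $\|\HH\|_{L^\infty(\Omega_T)}$.
\end{Proposition}
\end{tcolorbox}

Distribution functions are compared in $L^2(\Omega;H^{-3}(\R^d))$. With the Fourier
transform $\mathcal F_q\psi=\int e^{-i\xi\cdot q}\psi\dd q$, we set
\[
\cK:=\int_\Omega\int_{\R^d}|\mathcal F_q(\psi-\Psi)|^2(1+|\xi|^2)^{-3}\dd\xi\dd x .
\]

\begin{tcolorbox}
\begin{Theorem}[Weak-strong uniqueness]\label{thm:wsu}
Let $(\uu,\psi,m_{NS},m_{OB})$ and $(\UU,\Psi,\tilde m_{NS},\tilde m_{OB})$ be
generalised dissipative solutions on $[0,T]$. Assume that
\[
\HH_0=\int_{\R^d}q\otimes q\,\Psi_0\dd q\in L^\infty(\Omega),\qquad
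\UU\in L^\infty(0,T;C^1(\overline\Omega)).
\]
The second condition may be weakened to
$(1+\zeta+\tilde\zeta)\|\UU\|_{C^1}\in L^1(0,T)$. Then for a.e.\ $t$
\begin{equation}\label{eq:stab}
\cE(t)+\cK(t)+\int_{\Omega_t}|\na(\uu-\UU)|^2\le c\,\big(\cE(0)+\cK(0)\big),
\end{equation}
where $c$ depends only on $\Omega,T,\nu,\mu$ and on upper bounds for
$E(\uu_0,\CC_0)$, $\|\HH_0\|_\infty$ and $\int_0^Tg$. In particular, if the initial
data agree, then $\uu=\UU$ and $\psi=\Psi$ almost everywhere, and all defect measures
vanish.
\end{Theorem}
\end{tcolorbox}

\begin{Remark}
\begin{itemize}
\item Nothing beyond Definition~\ref{def:gds} is assumed about the first solution.
For $\Psi_0$ we need no derivatives, no lower bound and no higher moments.
\item A strong solution in any usual sense has no defects to begin with. For such a
solution the proof of Proposition~\ref{prop:cond} yields \eqref{eq:energy}, so the
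energy inequality is not an extra hypothesis on $(\UU,\Psi)$.
\end{itemize}
\end{Remark}

For smooth macroscopic data, the $C^1$ condition can be replaced by the classical
condition from the Navier--Stokes theory \cite{Se63}.

\begin{tcolorbox}
\begin{Theorem}[Uniqueness in the Serrin class]\label{thm:serrin}
Let $\Omega$ be of class $C^3$ and let the data be admissible with
$(\uu_0,\CC_0-\I)\in\mathcal X$. There is $T^*\in(0,\infty]$, which depends on
$\psi_0$ only through $\CC_0$, with the following properties.
\begin{itemize}
\item[(i)] For $T<T^*$ there is exactly one generalised dissipative solution on
$[0,T]$. Its defects vanish, and $(\uu,\CC)\in C([0,T];C^1(\overline\Omega))$ solves
\eqref{eq:OB} with $\kappa=\mu$.
\item[(ii)] If some generalised dissipative solution on $[0,T]$ with these data
satisfies
\begin{equation}\label{eq:serrin}
\uu\in L^s(0,T;L^r(\Omega)),\qquad\frac2s+\frac dr\le1,\qquad d<r\le\infty,
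\end{equation}
then $T<T^*$. In particular, it is the only one.
\item[(iii)] $T^*=\infty$ if $d=2$, or if $\|(\uu_0,\CC_0-\I)\|_{\mathcal X}$ is
sufficiently small.
\end{itemize}
\end{Theorem}
\end{tcolorbox}

The smallness condition in (iii) does not require $\psi_0$ to be close to $M$.

\section{Macroscopic closure}

This section proves Theorem~\ref{thm:closure}. We use neither \eqref{eq:mom} nor
\eqref{eq:energy}. Write $\langle a\rangle=\int a(q)\psi\dd q$. Young's inequality
gives $\frac14|q|^2\psi\le\psi\log(\psi/M)+Me^{|q|^2/4}$, and the Cauchy--Schwarz
inequality gives $(\int|\na\psi|\dd q)^2\le4\int M|\na\sqrt{\psi/M}|^2\dd q$. Hence
\begin{equation}\label{eq:basic}
\tr\CC\in L^\infty(0,T;L^1),\qquad\int_{\R^d}|\na\psi|\dd q\in L^2(\Omega_T).
\end{equation}

\subsection{Truncated moments and a priori estimates}

Let $a(q)$ be smooth, with $a$, $\na_qa$ and $\Delta_qa$ bounded. By
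\eqref{eq:basic}, $\langle a\rangle\in L^\infty(\Omega_T)\cap L^2(0,T;H^1)$. In
\eqref{eq:FP} take $\phi=\varphi(t,x)a(q)\theta(q/j)$, where $\theta\in C_c^\infty$
equals one near the origin. Since $(1+|\na\uu|)(1+\sqrt{\tr\CC})$ is integrable, we
may let $j\to\infty$. We obtain
\begin{equation}\label{eq:moment}
\cL_{\uu}\langle a\rangle=\big\langle((\na\uu)q-q)\cdot\na_qa+\Delta_qa\big\rangle,
\qquad\langle a\rangle(0)=\int a\,\psi_0\dd q .
\end{equation}

For $n\ge1$ set
\[
\chi_n(q)=\frac1{1+|q|^2/n},\qquad\CC_n=\langle\chi_n\,q\otimes q\rangle,\qquad
\bT_n=\langle\chi_n(1-\chi_n)\,q\otimes q\rangle .
\]
Then $0\le\bT_n\le\CC_n\le\CC$ and $\CC_n\le n\I$. Moreover, $\CC_n\to\CC$ and
$\bT_n\to0$ a.e. A direct computation gives
\[
\na_q\chi_n=-\tfrac2n\chi_n^2q,\qquad\tfrac1n|q|^2\chi_n=1-\chi_n,\qquad
\Delta_q(\chi_nq\otimes q)=2\chi_n\I-\tfrac1n\chi_n^2(2d+8\chi_n)\,q\otimes q .
\]
Therefore \eqref{eq:moment} yields
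\begin{equation}\label{eq:Cn}
\cL_{\uu}\CC_n=\bS(\na\uu,\CC_n)+\bE_n^{(1)}+\bE_n^{(2)},
\end{equation}
where
\[
\bE^{(1)}_n=\big\langle\big(((\na\uu)q-q)\cdot\na_q\chi_n\big)\,q\otimes q\big\rangle,
\qquad\bE^{(2)}_n=\langle\Delta_q(\chi_nq\otimes q)\rangle-2\I .
\]
These errors tend to zero a.e.\ and satisfy
\begin{equation}\label{eq:errors}
\pm\bE_n^{(1)}\le2(1+|\na\uu|)\,\bT_n,\qquad
|\bE_n^{(2)}|\le c\langle1-\chi_n\rangle\le c .
\end{equation}
The first bound is a matrix inequality, which will matter in Section~6.

Put $\chi_0:=0$. Fix $l>n\ge0$ and a constant matrix $\I\le\bP\le3\I$, and let
\[
a=(q\cdot\bP q)(\chi_l-\chi_n),\qquad z=\langle a\rangle\ge0 .
\]
For $n\ge1$ we have $\chi_l-\chi_n=(\frac1n-\frac1l)|q|^2\chi_l\chi_n$. So in all
cases $a$ is a product of at most four non-negative factors $b$, each satisfying
$|q||\na_qb|+|q|^2|\na_q^2b|\le cb$. Consequently $|q||\na_qa|\le ca$ and
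$|\Delta_qa|\le ca/|q|^2\le c(1-\chi_n)$, uniformly in $l$ and $n$. Thus
\begin{equation}\label{eq:zineq}
|\cL_{\uu}z|\le c(1+|\na\uu|)\,z+c\langle1-\chi_n\rangle .
\end{equation}
As in the theory of parabolic equations with $L^1$ data \cite{BG89}, we now use a
concave function of $z$. Lemma~\ref{lem:chain} with $\beta(z)=(1+z)^{2/3}-1$ gives
\begin{equation}\label{eq:zest}
\int_{\Omega_T}\frac{|\na z|^2}{(1+z)^{4/3}}\le c\int_\Omega z(T)
+c\int_{\Omega_T}\Big((1+|\na\uu|)\,z^{2/3}+\langle1-\chi_n\rangle\Big).
\end{equation}

First take $n=0$ and $\bP=\I$. The function $y=(1+\tr\CC_l)^{1/3}$ is bounded in
$L^3(\Omega)$, uniformly in $t$ and $l$. Hence
$\|y\|_4^2\le\|y\|_3\|y\|_6\le c(1+\|\na y\|_2)$, and \eqref{eq:zest} becomes
\[
\int_0^T\|\na y\|_2^2\le c+c\int_0^T(1+\|\na\uu\|_2)(1+\|\na y\|_2).
\]
So $y$ is bounded in $L^2(0,T;H^1)$ and in $L^4(\Omega_T)$. We also have
$\|y^3\|_{6/5}\le\|y\|_3^2\|y\|_6$. Monotone convergence now gives
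\begin{equation}\label{eq:43}
\tr\CC\in L^{4/3}(\Omega_T)\cap L^2(0,T;L^{6/5}).
\end{equation}

\subsection{Strong convergence of the gradients}

Now let $n\ge1$, so that $z=\bP:(\CC_l-\CC_n)\le3\tr(\CC_l-\CC_n)$. The numbers
$\int_\Omega\tr\CC_n(T)$ are bounded and increase with $n$. Together with
\eqref{eq:43}, this shows that the right-hand side of \eqref{eq:zest} tends to zero
as $n\to\infty$, uniformly in $l>n$. Finitely many admissible $\bP$ span the
symmetric matrices, and $z\le3\tr\CC_l$. Therefore
\[
\lim_{n\to\infty}\ \sup_{l>n}\,
\big\|(1+\tr\CC_l)^{-2/3}\na(\CC_l-\CC_n)\big\|_{L^2(\Omega_T)}=0 .
\]
For fixed $n$, the sequence $(1+\tr\CC_l)^{-2/3}\na\CC_n$ converges in
$L^2(\Omega_T)$ as $l\to\infty$, by dominated convergence. It follows that
$(1+\tr\CC_l)^{-2/3}\na\CC_l$ is a Cauchy sequence in $L^2(\Omega_T)$. By
\eqref{eq:43}, $(1+\tr\CC_l)^{2/3}$ also converges in $L^2(\Omega_T)$. We conclude
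that
\begin{equation}\label{eq:strong}
\na\CC_l\to\na\CC\ \text{ in }L^1(\Omega_T),\qquad
\frac{\na\CC_l}{(1+\tr\CC_l)^{2/3}}\to\frac{\na\CC}{(1+\tr\CC)^{2/3}}
\ \text{ in }L^2(\Omega_T).
\end{equation}

\subsection{Passage to the limit}

Apply Lemma~\ref{lem:chain} to \eqref{eq:Cn}. This gives \eqref{eq:renorm} for
$\CC_n$, with $\bE_n^{(1)}+\bE_n^{(2)}$ added to $\bS$. By \eqref{eq:errors}, the
space-time integrands that do not contain $\na\CC_n$ converge a.e.\ and are dominated
by
\[
c(1+|\uu|+|\na\uu|)(1+\tr\CC)^{2/3}\in L^1(\Omega_T).
\]
The initial term also converges by dominated convergence. The terms with $\na\CC_n$
converge by \eqref{eq:strong}, because $D\beta(\CC_n)$ and
$(1+\tr\CC_n)^{4/3}D^2\beta(\CC_n)$ are bounded and converge a.e.

For linear $\beta$ the majorant is $c(1+|\uu|+|\na\uu|)(1+\tr\CC)$. It is integrable
by the extra hypothesis, by \eqref{eq:43}, and because $\uu\in L^2(0,T;L^6)$.
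Theorem~\ref{thm:closure} is proved.

\section{Regular solutions and conditional energy equality}

\subsection{Parabolic regularity for the Oldroyd-B system}

The following proposition uses only standard arguments. It provides the time $T^*$ of
Theorem~\ref{thm:serrin}.

\begin{Proposition}\label{prop:strong}
Let $\Omega$ be of class $C^3$, $\kappa=\mu$, $z_0=(\UU_0,\HH_0-\I)\in\mathcal X$ and
$\HH_0\ge0$. There are $T^*\in(0,\infty]$ and a solution of \eqref{eq:OB} with
$z=(\UU,\HH-\I)\in C([0,T^*);\mathcal X)$, which is regular on $[0,T]$ for every
$T<T^*$. If $T^*<\infty$, then $\UU\notin L^s(0,T^*;L^r)$ for all $(s,r)$ as in
\eqref{eq:serrin}. If $d=2$ or $\|z_0\|_{\mathcal X}$ is small, then $T^*=\infty$.
\end{Proposition}

\begin{proof}
The pair $z$ has to solve the system of Lemma~\ref{lem:maxreg} with
$f=\mathcal B(z,z)$, where $\mathcal B$ is bilinear and
$|\mathcal B(z,z')|\le c|z||\na z'|$. Thus
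\[
\|\mathcal B(z,z')\|_{L^6(\Omega_T)}\le c\min\{1,T^{1/6}\}\|z\|_{(T)}\|z'\|_{(T)} .
\]
The contraction principle gives a solution whenever
$\min\{1,T^{1/6}\}\|z_0\|_{\mathcal X}$ is small. So small data yield a global
solution. In general we obtain a maximal solution, and $\|z(t)\|_{\mathcal X}$ is
unbounded if $T^*<\infty$.

To see that $\HH\ge0$, write $\HH=\HH_+-\HH_-$ and test the tensor equation with
$-\HH_-$. This is the gradient of the convex function $\frac12|\HH_-|^2$, so the
diffusion term has a good sign. Since
\[
-\HH_-:\bS(\na\UU,\HH)=2\na\UU:\HH_-^2-2|\HH_-|^2-2\tr\HH_-\le2|\na\UU||\HH_-|^2,
\]
Gronwall's lemma gives $\HH_-=0$.

Suppose that $T^*<\infty$ and $\UU\in L^s(0,T^*;L^r)$. The inequalities of H\"older,
Gagliardo--Nirenberg and Young give, for every $\epsilon>0$ and $h\in H^1(\Omega)$,
\begin{equation}\label{eq:GN}
\|h\UU\|_2^2\le\epsilon\|\na h\|_2^2+c_\epsilon k\|h\|_2^2,\qquad
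k:=1+\|\UU\|_r^{2/(1-d/r)}\in L^1(0,T^*).
\end{equation}
Test the tensor equation with $|\HH|^{\ell-2}\HH$, $\ell\in\{2,6\}$, and integrate by
parts in the stretching term. After Young's inequality,
\[
\frac1\ell\frac{\rm d}{{\rm d}t}\|\HH\|_\ell^\ell
+\frac\mu2\int_\Omega|\HH|^{\ell-2}|\na\HH|^2
\le c\big\||\HH|^{\ell/2}\UU\big\|_2^2+c\big(1+\|\HH\|_\ell^\ell\big).
\]
By \eqref{eq:GN} with $h=|\HH|^{\ell/2}$, we get
$\HH\in L^\infty(0,T^*;L^6)\cap L^2(0,T^*;H^1)$. Next, testing the momentum equation
with the Stokes operator applied to $\UU$ gives
\[
\frac{\rm d}{{\rm d}t}\|\na\UU\|_2^2+c^{-1}\|\UU\|_{H^2}^2
\le c\big\||\na\UU|\,\UU\big\|_2^2+c\|\na\HH\|_2^2 .
\]
By \eqref{eq:GN} with $h=|\na\UU|$, we get $\UU\in L^\infty(0,T^*;V)$. Hence
$z\in L^\infty(0,T^*;L^6)$. The embedding $W^{2,6}\subset C^1(\overline\Omega)$ is
compact, so
\[
\|\mathcal B(z,z)\|_6\le c\|\na z\|_\infty\le\epsilon\|z\|_{W^{2,6}}+c_\epsilon .
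\]
Lemma~\ref{lem:maxreg} now bounds $\|z\|_{(T)}$ uniformly in $T<T^*$, which is a
contradiction.

Finally, let $d=2$ and suppose $T^*<\infty$. The energy equality \eqref{eq:eneq},
proved below, and Ladyzhenskaya's inequality give $\UU\in L^4(0,T^*;L^4)$. We have
just excluded this.
\end{proof}

\subsection{Proof of the conditional energy equality}\label{sec:eneq}

We use the symmetric time mollification of \cite{Se63}. Fix $t$ and an even
mollifier $\eta_\epsilon$, and put
\[
\vv^\epsilon(\tau)=\int_0^t\eta_\epsilon(\tau-\sigma)\vv(\sigma)\dd\sigma .
\]
If $\vv_1,\vv_2\in C_w([0,T];L^2)$, then
\begin{equation}\label{eq:moll}
\int_{\Omega_t}\big(\vv_1\cdot\p_t\vv_2^\epsilon+\vv_2\cdot\p_t\vv_1^\epsilon\big)=0,
\qquad
\Big[\int_\Omega\vv_1\cdot\vv_2^\epsilon\Big]_0^t\to
\frac12\Big[\int_\Omega\vv_1\cdot\vv_2\Big]_0^t .
\end{equation}
For a regular solution, take $\vv=\UU^\epsilon$ in \eqref{eq:momU} and let
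$\epsilon\to0$. Also integrate the trace of the tensor equation. This gives
\begin{equation}\label{eq:two}
\frac12\big[\|\UU\|_2^2\big]_0^t=-\int_{\Omega_t}(\nu\na\UU+\HH):\na\UU,\qquad
\frac12\Big[\int_\Omega\tr\HH\Big]_0^t=\int_{\Omega_t}(\HH:\na\UU-\tr\HH+d).
\end{equation}
The sum of these identities is \eqref{eq:eneq}.

Now let $(\UU,\Psi,\tilde m_{NS},\tilde m_{OB})$ be as in
Proposition~\ref{prop:cond}, with truncated moments $\HH_n$. By \eqref{eq:zineq}, the
function $z=1+\tr\HH_n$ satisfies $\cL_{\UU}z\le c(1+\|\na\UU\|_\infty)z$. Apply
Lemma~\ref{lem:chain} with $\beta(z)=z^p$, use Gronwall's lemma, and take the $p$-th
root. Letting $p\to\infty$ and then $n\to\infty$, we find
\begin{equation}\label{eq:Hbound}
\|1+\tr\HH\|_{L^\infty(\Omega_T)}\le\|1+\tr\HH_0\|_\infty
\exp\Big(c\int_0^T(1+\|\na\UU\|_\infty)\Big).
\end{equation}
By Theorem~\ref{thm:closure}, $\HH$ then belongs to $L^2(0,T;H^1)$ and solves the
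tensor equation with $\kappa=\mu$. So the second identity in \eqref{eq:two} holds.

Next take $\vv=\UU^\epsilon$ in \eqref{eq:mom}. We have $\UU^\epsilon\to\UU$ in
$L^1(0,t;C^1)\cap L^2(0,t;V)$. Hence the first identity in \eqref{eq:two} holds with
the extra term $-\int_0^t\langle\tilde m_{NS},\na\UU\rangle$ on the right. Comparing
the sum with \eqref{eq:energy}, we obtain
\[
\tilde\fm(t)\le\int_0^t\langle\tilde m_{NS},\na\UU\rangle
\le\int_0^t\tilde\zeta\,\|\UU\|_{C^1}\,\tilde\fm .
\]
So $\tilde\fm=0$, and both defects vanish. Identity \eqref{eq:momU} follows from
\eqref{eq:mom} by density. This proves Proposition~\ref{prop:cond}.

\section{Relative energy}

In this section $(\uu,\psi,m_{NS},m_{OB})$ is a generalised dissipative solution and
$(\UU,\HH)$ is a regular solution with $g\in L^1(0,T)$. We put $\ww=\uu-\UU$. In view
of Section~7, we allow any $\kappa\ge0$ up to and including \eqref{eq:J}.

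\subsection{Splitting of the relative energy}

By \eqref{eq:RG} and \eqref{eq:relen},
\[
\cE=\big(E(\uu,\CC)+\fm\big)+E(\UU,\HH)-\int_\Omega\uu\cdot\UU-\int_\Omega R(\CC,\HH).
\]
The first two terms are controlled by \eqref{eq:energy} and \eqref{eq:eneq}. For the
third, take $\vv=\UU^\epsilon$ in \eqref{eq:mom} and $\vv=\uu^\epsilon$ in
\eqref{eq:momU}, add, and use \eqref{eq:moll}. We can pass to the limit in
\eqref{eq:mom} because $\uu\otimes\uu$, $\CC$ and $m_{NS}$ are bounded measures,
uniformly in time. We can do so in \eqref{eq:momU} because
$(\UU\cdot\na)\UU\in L^1(0,T;L^2)$, while $\uu^\epsilon\to\uu$ in $L^2(0,t;V)$ and
weakly-$*$ in $L^\infty(0,t;L^2)$. Since $\int_\Omega(\ww\cdot\na)\UU\cdot\UU=0$, we
get
\[
\Big[\int_\Omega\uu\cdot\UU\Big]_0^t=\int_{\Omega_t}\big(\ww\otimes\ww:\na\UU
-2\nu\na\uu:\na\UU-\CC:\na\UU-\HH:\na\uu\big)-\int_0^t\langle m_{NS},\na\UU\rangle .
\]
Together with \eqref{eq:compat}, this shows that for a.e.\ $t$
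\begin{equation}\label{eq:expand}
\begin{aligned}
\cE(t)+\nu\int_{\Omega_t}|\na\ww|^2\le{}&\cE(0)+\int_{\Omega_t}|\na\UU||\ww|^2
+\int_0^t\zeta\|\UU\|_{C^1}\fm-\Big[\int_\Omega R(\CC,\HH)\Big]_0^t\\
&+\int_{\Omega_t}\big(\CC:\na\UU+\HH:\na\uu-\tr\CC-\tr\HH+2d\big).
\end{aligned}
\end{equation}

\subsection{The mixed Frobenius term}

We need a lower bound for $[\int_\Omega R(\CC,\HH)]_0^t$. For $0<\delta\le1$ put
\[
\bA=\CC_n+\delta\I,\qquad\bB=\HH+\delta\I .
\]
This pair belongs to $L^2(0,T;H^1)$ and takes values in a compact convex set of
positive definite pairs. So Lemma~\ref{lem:chain} applies to $R(\bA,\bB)$. Let
$\bX,\bY$ be the associated matrices. From \eqref{eq:Cn}, \eqref{eq:OB} and
Lemma~\ref{lem:bures}(b),(d) we obtain
\begin{equation}\label{eq:Rapprox}
\Big[\int_\Omega R(\bA,\bB)\Big]_0^t\ge
\int_{\Omega_t}\big(\Lambda(\na\uu,\na\UU,\bA,\bB)+e_1+e_2\big)+\int_0^tJ,
\end{equation}
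where
\begin{align*}
e_1&=\tfrac12\bX:(\bE_n^{(1)}+\bE_n^{(2)}),\qquad
e_2=-\delta\,\bX:(\na\uu-\I)-\delta\,\bY:(\na\UU-\I),\\
J&=-\frac12\int_\Omega\Big(\sum_k\big(\mu\,\p_k\bX:\p_k\bA+\kappa\,\p_k\bY:\p_k\bB\big)
+\bX:(\uu\cdot\na)\bA+\bY:(\UU\cdot\na)\bB\Big).
\end{align*}

We start with the truncation error $e_1$, where positivity is essential. Since
$\bX\ge0$, \eqref{eq:errors} gives
\[
|\bX:\bE_n^{(1)}|\le2(1+|\na\uu|)\,\bX:\bT_n,\qquad
0\le\bX:\bT_n\le\bX:\bA=R(\bA,\bB)\le c\sqrt{1+\tr\CC}.
\]
The function $(1+|\na\uu|)\sqrt{1+\tr\CC}$ is integrable. For fixed $\delta$ we also
have $|\bX|\le c\delta^{-1/2}$, so $\bX:\bE_n^{(2)}$ is bounded and $e_1\to0$ a.e.
By dominated convergence, $e_1\to0$ in $L^1(\Omega_T)$ as $n\to\infty$.

For $e_2$, Lemma~\ref{lem:bures}(b) gives
\[
|e_2|\le c\sqrt\delta\,\big(1+|\na\uu|+(1+|\na\UU|)\sqrt{1+\tr\CC}\big).
\]
Hence $\|e_2\|_{L^1(\Omega_T)}\le c\sqrt\delta$, uniformly in $n$.

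We turn to the diffusive and convective terms. Let $Q_k\ge0$ be the quantity of
Lemma~\ref{lem:bures}(c) for the direction $(\p_k\bA,\p_k\bB)$. Since
$\int_\Omega\uu\cdot\na R(\bA,\bB)=0$,
\begin{equation}\label{eq:J}
J=\frac12\sum_k\int_\Omega\big(\mu Q_k+(\mu-\kappa)\,\p_k\bY:\p_k\bB
+w_k\,\bY:\p_k\bB\big).
\end{equation}

From now on let $\kappa=\mu$. Because $\ww\in V$, the last term in \eqref{eq:J} may
be replaced by $-w_k\,\p_k\bY:\bB$. Lemma~\ref{lem:bures}(c) with $\bW=\bB$ gives
$|\p_k\bY:\bB|^2\le\frac12Q_kR$. By Young's inequality,
\[
J\ge\frac12\sum_k\int_\Omega\Big(\mu Q_k-|w_k|\sqrt{Q_kR/2}\Big)
\ge-\frac1{16\mu}\int_\Omega|\ww|^2R(\bA,\bB).
\]
No bound on $\na\HH$ enters this estimate.

Insert it in \eqref{eq:Rapprox}, and let first $n\to\infty$ and then $\delta\to0$.
The functions $\Lambda$ and $R$ are continuous on positive semi-definite pairs. The
remaining integrands are dominated by
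\[
c(1+|\na\UU|)(1+\tr\CC)+c\big(|\na\uu|+|\na\UU|+|\ww|^2\big)\sqrt{1+\tr\CC}.
\]
This is integrable, since $\na\UU\in L^1(0,T;L^\infty)$,
$\tr\CC\in L^\infty(0,T;L^1)$ and $\ww\in L^2(0,T;L^4)$. The terms at time $0$ and at
almost every time $t$ converge by dominated convergence as well. We arrive at
\begin{equation}\label{eq:Rlimit}
\Big[\int_\Omega R(\CC,\HH)\Big]_0^t\ge
\int_{\Omega_t}\big(\Lambda(\na\uu,\na\UU,\CC,\HH)-\varrho\big),\qquad
\varrho=\frac{|\ww|^2R(\CC,\HH)}{16\mu}.
\end{equation}

\subsection{The Gronwall argument}

Substitute \eqref{eq:Rlimit} in \eqref{eq:expand}. The coupling terms $\CC:\na\UU$
and $\HH:\na\uu$ cancel. The relaxation terms add up to $-G(\CC,\HH)\le0$. With
$G=G(\CC,\HH)$, what remains is
\begin{equation}\label{eq:master}
\begin{aligned}
\cE(t)+\nu\int_{\Omega_t}|\na\ww|^2\le{}&\cE(0)+\int_0^t\zeta\|\UU\|_{C^1}\fm\\
&+\int_{\Omega_t}\Big(|\na\UU|(|\ww|^2+G)+|\na\ww|\sqrt{G\tr\HH}+\varrho\Big).
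\end{aligned}
\end{equation}
As $\HH$ is bounded, $|\na\ww|\sqrt{G\tr\HH}\le\frac\nu4|\na\ww|^2+cG$. By
\eqref{eq:energy}, $\|\tr\CC\|_1\le2E(\uu_0,\CC_0)+2dT|\Omega|$ for a.e.\ $t$.
Therefore
\[
\int_\Omega\varrho\le c\|\ww\|_4^2\|\tr\CC\|_1^{1/2}
\le c\|\ww\|_2^{1/2}\|\na\ww\|_2^{3/2}\le\frac\nu4\|\na\ww\|_2^2+c\|\ww\|_2^2 .
\]
This proves \eqref{eq:rel}, and hence Proposition~\ref{prop:rel}. Since
$\cE\in L^\infty(0,T)$, Gronwall's lemma gives
\begin{equation}\label{eq:gron}
\cE(t)+\frac\nu2\int_{\Omega_t}|\na\ww|^2\le\cE(0)\exp\Big(c\int_0^tg\Big)
\quad\text{for a.e. }t .
\end{equation}

\subsection{The distribution function and the uniqueness theorems}

\begin{proof}[Proof of Theorem~\ref{thm:wsu}]
By Proposition~\ref{prop:cond} and \eqref{eq:Hbound}, $(\UU,\HH)$ is a regular
solution and \eqref{eq:gron} holds. It remains to estimate $\cK$.

Let $\Phi=\mathcal F_q\psi$, $\tilde\Phi=\mathcal F_q\Psi$ and
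$\Theta=\Phi-\tilde\Phi$. For a.e.\ $(t,x)$ these functions are $C^1$ in $\xi$, with
\[
|\Phi|,|\tilde\Phi|\le1,\qquad|\na_\xi\Phi|\le\sqrt{\tr\CC},\qquad
|\na_\xi\tilde\Phi|\le\sqrt{\tr\HH}.
\]
Use \eqref{eq:moment} with $a=e^{-i\xi\cdot q}$ for both solutions. For every $\xi$
this gives
\[
\cL_{\uu}\Theta=-\ww\cdot\na\tilde\Phi+(\na\UU^\top\xi-\xi)\cdot\na_\xi\Theta
+(\na\ww^\top\xi)\cdot\na_\xi\Phi-|\xi|^2\Theta .
\]
Apply Lemma~\ref{lem:chain} to $\frac12|\Theta|^2$. After an integration by parts in
$x$, the first term on the right contributes at most
$|\ww||\na\Theta|\le\mu|\na\Theta|^2+c|\ww|^2$. For the third term,
Lemma~\ref{lem:bures}(a) and $|\Theta|\le2$ give
\[
|\xi||\na\ww|\sqrt{\tr\CC}\,|\Theta|\le|\xi||\na\ww|\big(c|\Theta|+2\sqrt G\big)
\le c\big(|\xi|^2|\na\ww|^2+|\Theta|^2+G\big).
\]
Thus, for a.e.\ $(t,\xi)$,
\[
\Big[\int_\Omega|\Theta|^2\Big]_0^t\le\int_{\Omega_t}\Big(
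(\na\UU^\top\xi-\xi)\cdot\na_\xi|\Theta|^2
+c\big(|\Theta|^2+|\ww|^2+G+|\xi|^2|\na\ww|^2\big)\Big).
\]
Multiply by $\omega=(1+|\xi|^2)^{-3}$ and integrate over $\xi$. The function
$(1+|\xi|^2)\omega$ is integrable for $d\le3$, and $|\xi||\na_\xi\omega|\le6\omega$.
So we may integrate by parts in $\xi$ in the first term, which yields
\[
\cK(t)\le\cK(0)+c\int_0^t(1+\|\na\UU\|_\infty)\,\cK
+c\int_0^t\big(\cE+\|\na\ww\|_2^2\big).
\]
Gronwall's lemma and \eqref{eq:gron} give \eqref{eq:stab}. If the data agree, then
$\cE(0)=\cK(0)=0$, and hence $\cE=\cK=0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:serrin}]
Let $(\UU,\HH)$ and $T^*$ be given by Proposition~\ref{prop:strong} for the data
$(\uu_0,\CC_0)$. That proposition contains (iii). Consider any generalised
dissipative solution on $[0,T]$ with data $(\uu_0,\psi_0)$. Since
$\UU\in C([0,T^*);C^1(\overline\Omega))$, estimate \eqref{eq:gron} applies on
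$[0,T']$ for every $T'<\min\{T,T^*\}$. It shows that $\uu=\UU$, $\CC=\HH$ and
$\fm=0$ a.e.\ up to time $\min\{T,T^*\}$.

If $T<T^*$, any two solutions therefore satisfy the hypotheses of
Theorem~\ref{thm:wsu} and coincide. One solution exists by \cite{DS}. This proves (i).

If \eqref{eq:serrin} holds and $T^*\le T$, then $\UU\in L^s(0,T^*;L^r)$. This
contradicts Proposition~\ref{prop:strong} and proves (ii).
\end{proof}

\section{Relative energy and vanishing centre-of-mass diffusion}

The coefficient $\mu$ is small in practice and is often set to zero. The relative
energy measures the resulting error. We compare \eqref{eq:model} with the classical
Oldroyd-B system, in which $\kappa=0$ and $\HH$ obeys no boundary condition. The
regularity assumed below holds for the local strong solutions of Guillop\'e and Saut
\cite{GS90}, which satisfy $\UU\in L^2(0,T;H^3)$ and $\HH\in C([0,T];H^2)$.

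\begin{tcolorbox}
\begin{Theorem}\label{thm:mu}
Let $(\UU,\HH)$ be a regular solution with $\kappa=0$ such that
$\HH\in L^2(0,T;W^{1,4})$ and $\HH\ge b\I$ for some $b>0$. Then every generalised
dissipative solution of \eqref{eq:model} with
$g=1+(1+\zeta)\|\UU\|_{C^1}\in L^1(0,T)$ satisfies, for a.e.\ $t$,
\[
\cE(t)\le\big(\cE(0)+\mu\big)\exp\Big(c\int_0^t\big(g+\|\na\HH\|_4^2\big)\Big),
\]
with $c$ independent of $\mu$. In particular, consider a family of solutions with
$\uu_0=\UU_0$, $\CC_0=\HH_0$ and $\int_0^Tg$ bounded as $\mu\to0$. Then
\[
\|\uu-\UU\|_{L^\infty(0,T;L^2)}+\|\CC-\HH\|_{L^\infty(0,T;L^1)}\le c\sqrt\mu,\qquad
\|\fm\|_{L^\infty(0,T)}\le c\mu .
\]
\end{Theorem}
\end{tcolorbox}

\begin{proof}
Only the estimate of \eqref{eq:J} changes. Lemma~\ref{lem:bures}(b),(c) with
$\bW=\p_k\HH$ gives
\[
Q_k+\p_k\bY:\p_k\bB\ge-\tfrac18\tr(\bY\,\p_k\HH\,\bB^{-1}\p_k\HH)
\ge-c|\na\HH|^2\sqrt{\tr\bA}.
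\]
Since $\int_\Omega\ww\cdot\na\tr\bB=0$, we may replace $\bY$ by $\bY-\I$ in the last
term of \eqref{eq:J}. Moreover, $|\bY-\I|^2\le G(\bA,\bB)/b$. The resulting
integrands are dominated by
\[
c\big(\mu|\na\HH|^2+|\ww||\na\HH|\big)\sqrt{1+\tr\CC}\in L^1(\Omega_T).
\]
Hence \eqref{eq:Rlimit} and \eqref{eq:master} hold with
\[
\varrho=c\mu|\na\HH|^2\sqrt{\tr\CC}+c|\ww||\na\HH|\sqrt G .
\]
The bound on $\|\tr\CC\|_1$ does not depend on $\mu$. By the inequalities of
H\"older, Sobolev and Young,
\[
\int_\Omega\varrho\le\frac\nu4\|\na\ww\|_2^2+c\|\na\HH\|_4^2\,(\cE+\mu).
\]
Gronwall's lemma applied to $\cE+\mu$ gives the first claim. The second follows
because $\|\CC-\HH\|_1\le c\sqrt{\cE}$ by Lemma~\ref{lem:bures}(a).
\end{proof}

\section{Conclusion}

We have shown that all generalised dissipative solutions of the Hookean dumbbell
model have the weak-strong uniqueness property (Theorem~\ref{thm:wsu}). For smooth
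macroscopic data, a single solution in the Serrin class excludes all others
(Theorem~\ref{thm:serrin}). The Oldroyd-B closure holds in renormalized form for
every solution (Theorem~\ref{thm:closure}), and the relative energy bounds the effect
of centre-of-mass diffusion (Theorem~\ref{thm:mu}).

The results say nothing about uniqueness, or about the defect measures, after a
possible singularity of the three-dimensional strong solution. Since the argument
needs only the energy inequality and the equations for bounded moments, it may also
be useful in the error analysis of micro-macro schemes.

\end{document}
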